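\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,a4wide}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\cR}{\mathcal R}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{abstract}
Couveignes and Lercier proved that, for $q$ prime to $6$, a proportion at
least $1/480+o(1)$ of the genus 2 curves over the field with $q$ elements can
be parameterized by $3$-radicals. We give a short elementary proof, which
raises the constant to $1/24$. The curves are counted by factoring a
difference of two squares and applying the Cauchy--Schwarz inequality. The
parameterization is justified by the orders of a few poles at a single place.
\end{abstract}

\title{An elementary count of genus 2 curves parameterized by cube roots}
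\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $B$ be a curve over a finite field $\Fq$. When $q$ is congruent to $2$
modulo $3$, a cube root in $\Fq$ is unique and costs one exponentiation. A
formula for a point of $B$ that involves only a parameter $t$, field
operations and cube roots is then a deterministic way of producing points in
$B(\Fq)$. Such a formula is called a parameterization by $3$-radicals. We ask
how many curves of genus 2 have one.

In characteristic prime to $6$, Icart \cite{Icart} found such a formula for
every elliptic curve. Kammerer, Lercier and Renault \cite{KLR} combined it with
the Tartaglia-Cardan formulae and reached families of genus 2 curves of
dimension 2. Couveignes and Lercier \cite{CL} then parameterized the genus 2
curves having two rational points whose difference has order $3$ in the
Jacobian. Their main theorem says that the proportion of parameterizable genus
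2 curves over $\Fq$ is at least $1/480+o(1)$ when $q$ is prime to $6$. Their
construction is phrased in terms of torsors under $\mu_3\rtimes\mu_2$ and fiber
products of covers. Their count rests on work of Clebsch \cite{Clebsch} and
Elkies \cite{Elkies}, by which a non-degenerate sextic form is a square minus a
cube in at most $240$ ways. More recently, Fadavi and Jao \cite{FJ} gave
injective encodings into some genus 2 curves, using a quadratic character in
place of radicals.

In this paper we reprove the theorem of Couveignes and Lercier, with $1/24$ in
place of $1/480$. The main simplification is that no bound is needed for the
number of representations of an individual sextic. Two representations
$G^2-R=G'^2-R'$ give a factorization
\[(G-G')(G+G')=R-R',\]
and a non-zero sextic form has at most $\binom63=20$ cubic divisors up to
scalars. This bounds the second moment of the number of representations, which
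is enough. Neither Jacobians nor the results of Clebsch and Elkies enter the
proof. The device is borrowed from work on the divisibility of class numbers of
quadratic fields, by Murty \cite{Murty} and Soundararajan \cite{Sound}, and by
Cardon and Murty \cite{CM} for function fields.

For the parameterization we keep the route of \cite{KLR,CL}, namely Icart's
substitution followed by the Tartaglia-Cardan formulae, and we claim only a
shorter justification. We arrange that both cube roots are totally ramified
over the place $t=0$. This one fact shows that the resulting curve is
absolutely integral and that the map to $B$ is not constant. There is no fiber
product to study, and it does not matter whether the auxiliary curve of genus 1
degenerates. Apart from textbook facts, the only result we quote is that there
are $2q^3+O(q^2)$ curves of genus 2 over $\Fq$.

Section~\ref{sec:def} contains the definitions and a remark on ramification.
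Section~\ref{sec:g1} solves $v^2=h(z)$ with one cube root when $h$ is a monic
quartic. In Section~\ref{sec:g2} we parameterize a family of genus 2 curves
with a second cube root, count its members, and obtain the theorem.
Section~\ref{sec:compl} is not needed for the theorem. There we recover the
statement of \cite{CL} on points of order $3$ over an arbitrary field of
characteristic prime to $6$, describe the encoding, and give an example. We do
not discuss the parameterizations by $5$-radicals that also appear in
\cite{CL}.

\section{Definitions and generalities}\label{sec:def}

The characteristic of the base field $K$ is never $2$ or $3$, and $K$ is
perfect except in Section~\ref{sec:imperfect}. Unless we say otherwise, curves
are projective, smooth and absolutely integral.

\subsection{Parameterizations}\label{sec:param}

As in \cite[Section 2.3]{CL}, a {\it parameterization by $3$-radicals} of a
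curve $B/K$ consists of a curve $D/K$ and two non-constant maps $D\to B$ and
$D\to\PP^1$, such that $K(D)$ is obtained from $K(\PP^1)=K(t)$ by finitely many
successive extensions of the form $L\subset L[T]/(T^3-f)$ with $f\in L^*$.

The constants of a function field embed in each of its residue fields. So a
function field $M/K$ with a place of degree one has no constants outside $K$,
and is the function field of a curve. To parameterize $B$ it is thus enough to
build a tower of cube roots $M/K(t)$ with a place of degree one, and a
$K$-embedding of $K(B)$ in $M$.

\subsection{Cube roots at a pole}

Let $L/K$ be a function field, $\gp$ a place of degree one, and $f\in L$ a
function with a pole of order $1$ or $2$ at $\gp$. Let $\theta$ be a cube root
of $f$, and let $\gP$ be a place of $L(\theta)$ above $\gp$ with ramification
index $i$. The normalized valuations satisfy $3v_\gP(\theta)=i\,v_\gp(f)$, so
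$3$ divides $i$. But the product of $i$ and the residue degree is at most
$[L(\theta):L]\le 3$. We obtain the following case of Eisenstein's criterion.

\begin{lemma}\label{lem:pole}
Let $f\in L$ have a pole of order $1$ or $2$ at a place $\gp$ of degree one.
Then $T^3-f$ is irreducible over $L$. If $\theta$ is a root, then $L(\theta)$
has a place of degree one above $\gp$, at which $\theta$ has a pole of the same
order as that of $f$ at $\gp$.
\end{lemma}

\section{Curves of genus 1}\label{sec:g1}

Let $h$ be a monic polynomial of degree $4$ over $K$. Multiple roots are
allowed. We look for a solution of $v^2=h(z)$ that uses one cube root, and in
which $z$ has a simple pole. Since $6$ is invertible, there are $z_0$,
$\alpha$, $\beta$, $\gamma$ in $K$ such that
\[h(z_0+Z)=Z^4-6\alpha Z^2+8\beta Z-3\alpha^2-4\gamma .\]
We set $\delta=\beta^2-\alpha^3-\gamma\alpha$, so that $(\alpha,\beta)$ is a
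solution of
\begin{equation}\label{eq:weier}
Y^2=X^3+\gamma X+\delta .
\end{equation}

We first solve Equation~(\ref{eq:weier}) by Icart's substitution
\cite{Icart}. If $u$ and $w$ satisfy $\gamma-2uw=u^4/3$, then
\[X^3+\gamma X+\delta-(uX+w)^2=(X-u^2/3)^3-(w^2-\delta-u^6/27).\]
We take
\[(u,w)=\Bigl(t,\frac{3\gamma-t^4}{6t}\Bigr)\ \text{ if }\gamma\ne0,
\qquad (u,w)=\Bigl(0,\frac1t\Bigr)\ \text{ if }\gamma=0,\]
and get a solution of Equation~(\ref{eq:weier}) in the field $L=K(t,\theta)$,
where
\begin{equation}\label{eq:first}
\theta^3=w^2-\delta-u^6/27,\qquad X=\theta+u^2/3,\qquad Y=uX+w .
\end{equation}
At $t=0$ the function $u$ is regular and $w$ has a simple pole, so $\theta^3$
has a double pole. Lemma~\ref{lem:pole} gives a place $\gp$ of $L$, of degree
one, where $\theta$ and $X$ have a double pole. By Equation~(\ref{eq:weier}),
$Y$ has a triple pole there. So the slope
\[Z=\frac{Y-\beta}{X-\alpha}\]
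has a simple pole at $\gp$.

We return to the quartic by a classical change of variables
\cite[Chapter 10]{Mordell}. Subtracting $\beta^2=\alpha^3+\gamma\alpha+\delta$
from Equation~(\ref{eq:weier}) and dividing by $X-\alpha$ gives
$Z(Y+\beta)=X^2+\alpha X+\alpha^2+\gamma$. Since
$Y+\beta=Z(X-\alpha)+2\beta$, this reads
\begin{equation}\label{eq:quad}
X^2+(\alpha-Z^2)X+\alpha Z^2-2\beta Z+\alpha^2+\gamma=0 .
\end{equation}
The discriminant of this equation in $X$ is $h(z_0+Z)$. Therefore
\begin{equation}\label{eq:zv}
z=z_0+Z\qquad\text{and}\qquad v=2X+\alpha-Z^2
\end{equation}
satisfy $v^2=h(z)$.

\begin{lemma}\label{lem:quartic}
For every monic quartic $h$ over $K$ there are a cubic radical extension $L$ of
$K(t)$, a place $\gp$ of $L$ of degree one, and $z,v\in L$, such that
$v^2=h(z)$ and $z$ has a simple pole at $\gp$.
\end{lemma}

\section{Curves of genus 2}\label{sec:g2}

We parameterize a family of curves in Section~\ref{sec:family}. We count the
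corresponding sextic forms in Section~\ref{sec:count}, and pass to isomorphism
classes in Section~\ref{sec:density}.

\subsection{A family of curves}\label{sec:family}

Let $B/K$ be a genus 2 curve with equation
\begin{equation}\label{eq:B}
y^2=g(x)^2-4ex^3,\qquad g(x)=x^3+3bx^2+3cx+d,\qquad e\in K^*.
\end{equation}
If $x$ and $z$ satisfy $g(x)+z+ex^3/z=0$, then $x$ and $y=z-ex^3/z$ satisfy
Equation~(\ref{eq:B}). So we want to solve the cubic equation
\begin{equation}\label{eq:cubic}
Ax^3+3bx^2+3cx+E=0,\qquad\text{where } A=1+e/z\text{ and }E=z+d .
\end{equation}
We multiply by $A^2$ and set $\xi=Ax+b$. The equation becomes
\[\xi^3+3U\xi+V=0,\qquad\text{where } U=Ac-b^2\text{ and }V=A^2E-3Abc+2b^3 .\]
Expanding, we find $V^2+4U^3=A^2\Delta$ with
\[\Delta=(AE)^2-6bc\,AE+4c^3A+4b^3E-3b^2c^2 .\]
Each of $A$, $E$ and $AE$ is a linear combination of $z$, $1$ and $1/z$, and
the coefficient of $z$ in $AE$ is $1$. Hence $h(z)=z^2\Delta$ is a monic
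polynomial of degree $4$. From now on $L$, $\gp$, $z$ and $v$ are those given
by Lemma~\ref{lem:quartic} for this $h$.

Since $V^2+4U^3=(Av/z)^2$, the two roots of $T^2+VT-U^3$ belong to $L$. At the
place $\gp$, the function $A$ takes the value $1$ and $E$ has a simple pole. So
the sum $-V$ of the two roots has a simple pole, while their product $-U^3$ is
regular. Exactly one root therefore has a pole at $\gp$, and this pole is
simple. We call this root $s$, and we set $M=L(\eta)$ and
\begin{equation}\label{eq:second}
\eta^3=s,\qquad \xi=\eta-U/\eta,\qquad x=(\xi-b)/A,\qquad y=z-ex^3/z .
\end{equation}
Then $\xi^3+3U\xi=s-U^3/s=-V$, so $(x,y)$ is a solution of
Equation~(\ref{eq:B}) in $M$. By Lemma~\ref{lem:pole}, the extension $M/L$ is
cubic and has a place of degree one above $\gp$ where $\eta$ has a pole. The
function $x$ also has a pole there, so it is not constant. Thus $(x,y)$ defines
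an embedding of $K(B)$ in $M$, and Section~\ref{sec:param} applies.

\begin{lemma}\label{lem:family}
Every genus 2 curve over $K$ given by Equation~{\rm(\ref{eq:B})} can be
parameterized by $3$-radicals.
\end{lemma}

\subsection{Counting sextic forms}\label{sec:count}

Now $K=\Fq$ with $q$ prime to $6$. All forms are binary forms in $X_1,X_0$ with
coefficients in $\Fq$. Let $\cR$ be the set of sextic forms
$\lambda\,\ell_0^3\,\ell_1^3$, where $\lambda\in\FF_q^*$ and $\ell_0$, $\ell_1$
are independent linear forms. Choosing an element of $\cR$ amounts to choosing
two distinct points of $\PP^1(\Fq)$ and a non-zero scalar. So the cardinality
of $\cR$ is
\[n=(q-1)\binom{q+1}{2}=\frac{q^3-q}{2}.\]
For a sextic form $F$, let $r(F)$ be the number of ways to write $F=G^2-R$ with
$G$ a cubic form and $R\in\cR$. There are $q^4$ cubic forms, so
\[\sum_F r(F)=nq^4 .\]
The sum of the $r(F)^2$ is the number of quadruples $(G,R,G',R')$ such that
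\[(G-G')(G+G')=R-R' .\]
If $R=R'$, then $G'=\pm G$. This accounts for at most $2nq^4$ quadruples.

Now fix $R\ne R'$. Over an algebraic closure, the non-zero form $R-R'$ is a
product of six linear forms, and $G-G'$ is proportional to the product of three
of them. This leaves at most $\binom63(q-1)\le20q$ possibilities for $G-G'$.
Each of them determines $G+G'$, hence $G$ and $G'$ since $q$ is odd. As
$n\le q^3/2$, we obtain
\[\sum_F r(F)^2\le 2nq^4+20qn^2\le 12\,nq^4 .\]
By the Cauchy--Schwarz inequality, the number of $F$ with $r(F)>0$ is at least
\[\frac{(nq^4)^2}{12\,nq^4}=\frac{q^7-q^5}{24}.\]

\begin{lemma}\label{lem:count}
At least $(q^7-q^5)/24$ sextic forms over $\Fq$ can be written $G^2-R$ with $G$
a cubic form and $R\in\cR$.
\end{lemma}

\subsection{The density of parameterizable curves}\label{sec:density}

The discriminant of a sextic form is a non-zero polynomial of degree $10$ in
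its seven coefficients, so it vanishes on at most $10q^6$ forms. Hence at least
$q^7/24-O(q^6)$ of the forms in Lemma~\ref{lem:count} have six distinct roots.

Let $F=G^2-R$ be one of these. After a linear change of variables, $R$ is a
scalar multiple of $X_1^3X_0^3$. The coefficient of $X_1^3$ in $G$ is then
non-zero, since otherwise $X_0^2$ would divide $F$. Dividing $y$ by this
coefficient puts the genus 2 curve $y^2=F(x,1)$ in the form (\ref{eq:B}). By
Lemma~\ref{lem:family}, it can be parameterized by $3$-radicals.

Two forms $F$ and $F'$ with distinct roots define $\Fq$-isomorphic curves if
and only if $F'=\mu^2\,F\circ\phi$ for some $\mu\in\FF_q^*$ and some
$\phi\in\GL_2(\Fq)$; see for instance \cite[Section 2]{Nart}. A scalar matrix
multiplies $F$ by a square. So each isomorphism class comes from at most
\[\frac{q-1}{2}\cdot\#\PGL_2(\Fq)\le\frac{q^4}{2}\]
forms, and we have parameterized at least $q^3/12-O(q^2)$ classes. For odd $q$,
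the total number of $\Fq$-isomorphism classes of genus 2 curves is
$2q^3+O(q^2)$ \cite[Theorem 4.3 and Table 1]{Nart}. Taking the quotient proves
the theorem.

\begin{theorem}\label{th:main}
For $q$ a prime power prime to $6$, the curves that can be parameterized by
$3$-radicals make up a proportion at least $1/24-O(1/q)$ of the
$\Fq$-isomorphism classes of genus 2 curves over $\Fq$. The implied constant is
absolute.
\end{theorem}

\section{Complements}\label{sec:compl}

\subsection{Points of order 3}\label{sec:torsion}

Let $B/K$ be a genus 2 curve with two rational points $P_0$ and $P_\infty$
whose difference has order $3$ in the Jacobian. We check that
Section~\ref{sec:family} parameterizes $B$, as in \cite{CL}.

Let $x$ be a function of degree $2$ on $B$ with $x(P_\infty)=\infty$. We may
assume that $x(P_0)$ is $0$ or $\infty$, and we set $k=3$ or $k=0$ accordingly.
Let $z$ be a function with divisor $3P_0-3P_\infty$. It has odd degree, so it
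is not in $K(x)$. Its norm to $K(x)$ is $ex^k$ with $e\in K^*$, and its trace
is a polynomial $-g(x)$ of degree at most $3$. So $z^2+gz+ex^k=0$, and $y=2z+g$
gives the model $y^2=g(x)^2-4ex^k$. Because the genus is $2$, the degree of $g$
is exactly $3$, and scaling $y$ makes $g$ monic.

If $k=3$, this is Equation~(\ref{eq:B}). If $k=0$, the argument of
Section~\ref{sec:family} holds unchanged with $A=1$, $E=z+d+e/z$ and $y=z-e/z$.

\subsection{Imperfect fields}\label{sec:imperfect}

We used that $K$ is perfect only to know that the normal model of $M$ is
smooth. This remains true over an imperfect field of characteristic $p\ge5$,
because extensions of degree at most $4$ are separable. A normal curve is
smooth at the points with separable residue field, and at the points where it
is \'etale over a smooth curve. It is therefore enough to show that the zeros
and poles of $\theta^3$ and of $s$ are separable over $K$.

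Those of $\theta^3$ are among $0$, $\infty$ and the roots of a polynomial of
degree at most $4$ in $t^2$. Those of $s$ lie above $z=0$, $z=\infty$, or a
zero of $U$ (of $V$ if $U=0$). Both $zU$ and $z^2V$ are polynomials of degree
at most $3$ in $z$, so these values of $z$ are separable. Finally, the two
steps of the tower $K(z)\subset K(X,Y)\subset L$ have degrees at most $2$ and
$4$. This follows from Equation~(\ref{eq:quad}) and from
\begin{equation}\label{eq:t}
t^4-6Xt^2+6Yt-3\gamma=0\ \text{ if }\gamma\ne0,\qquad
t=1/Y\ \text{ if }\gamma=0 .
\end{equation}

\subsection{Encodings}

Assume that $K=\Fq$ with $q$ odd and congruent to $2$ modulo $3$. The cube root
of $a\in\Fq$ is $a^{(2q-1)/3}$. The functions $V/z$ and $v/z^2$ take the value
$1$ at $\gp$, so the root chosen in Section~\ref{sec:family} is
\[s=-(V+Av/z)/2 .\]
Equations~(\ref{eq:first}), (\ref{eq:zv}) and (\ref{eq:second}) then turn
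$t\in\Fq$ into a point of $B(\Fq)$, with two exponentiations and a bounded
number of field operations. The denominators are non-zero functions of bounded
degree, so only a bounded number of values of $t$ are excluded. A point $(x,y)$
determines $z=(y-g(x))/2$. By Equations~(\ref{eq:quad}) and (\ref{eq:t}), it
comes from at most $8$ values of $t$.

\subsection{An example}

We take the curve over $\FF_{83}$ used in \cite[Section 4.6]{CL},
\[y^2=(x^3+46x^2+73x+47)^2-4x^3 .\]
Here $(b,c,d,e)=(43,52,47,1)$ and $h(z)=z^4+15z^3+64z^2+53z+51$. This gives
$z_0=17$ and $(\alpha,\beta,\gamma,\delta)=(57,24,64,62)$.

For $t=1$ we find $w=18$ and $\theta^3=56$. So $\theta=80$, $(X,Y)=(25,43)$ and
$(z,v)=(19,20)$. Next $(A,U,V)=(36,23,74)$ and $s=62$. So $\eta=58$, and we
reach the point $(x,y)=(46,77)$.

\end{document}
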